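\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\claim}[2]{\begin{itemize}\item[(#1)]{\sl #2}\end{itemize}}

\begin{document}

\centerline{\bf A NEARLY OPTIMAL FLAT WALL THEOREM}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\vskip .4in
\centerline{\bf ABSTRACT}
\bigskip

Let $t\ge5$ and $r\ge2$, and let $W$ be an $R$-wall in a graph $G$, where
$R\ge Ct(r+\log^5t)$ and $C$ is an absolute constant. We prove that either $W$
grasps a $K_t$ minor of $G$, or some $r$-subwall of $W$ becomes flat when at most
$t-5$ vertices are deleted. Kawarabayashi, Thomas and Wollan needed $R$ of order
$t^{24}(t^2+r)$ and deleted $O(t^{24})$ vertices. The best previous bound, due to
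Chuzhoy, is $R=O(t(t+r))$. We also show that $R=\Omega(tr)$ is necessary, whatever
bound is placed on the number of deleted vertices. Thus for $r\ge\log^5t$ the size
of the wall is optimal up to a constant factor, and the number of deleted vertices
is exactly optimal. If $O(t^2\log t)$ vertices may be deleted, then
$R=O(tr\sqrt{\log t})$ suffices for every $r$.

\section{Introduction}

Graphs are finite, logarithms have base two, and $[n]=\{1,\dots,n\}$.
A \emph{model} of a graph $H$ in a graph $G$ assigns to the vertices of $H$
disjoint connected subgraphs of $G$, the \emph{branch-sets}, so that adjacent
vertices receive branch-sets joined by an edge. If there is such a model, then $H$
is a \emph{minor} of $G$.

The Flat Wall Theorem of Robertson and Seymour~\cite{RS} says that in a graph with
no $K_t$ minor, every large wall has a part near which the graph is essentially
planar once a few vertices are deleted. It underlies both their disjoint paths
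algorithm and their structure theorem. Its strength is measured by the number of
deleted vertices and by the size of the wall one has to start from. The optimal
value of the first quantity is known. This paper is about the second. We begin by
recalling what ``essentially planar'' means.

\subsection{Crosses and renditions}

Let $\Omega$ be a cyclically ordered set of vertices of a graph $H$. A \emph{cross}
in $(H,\Omega)$ consists of two disjoint paths that have no internal vertex in
$\Omega$ and whose four ends belong to $\Omega$ and alternate in the cyclic order.

\begin{Definition}
A \emph{rendition} of $(H,\Omega)$ consists of a closed disk $\Delta$, finitely many
points of $\Delta$ called \emph{nodes} and identified with distinct vertices of $H$,
finitely many closed disks in $\Delta$ called \emph{cells}, and a subgraph $F(c)$
of $H$ for each cell $c$, such that
\begin{itemize}
\item cells meet only in nodes, and each cell contains at most three nodes, all on
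its boundary,
\item the graphs $F(c)$ are edge-disjoint, and together with the nodes they cover $H$,
\item the nodes in $F(c)$ are those lying on $c$, and a vertex that is not a node
belongs to only one graph $F(c)$, and
\item the nodes on the boundary of $\Delta$ are the vertices of $\Omega$, in order.
\end{itemize}
\end{Definition}

The next theorem goes back to Jung, Robertson, Seymour, Shiloach and Thomassen.
A proof and references are in \cite[Theorem~1.4]{KTW}. There $\Omega$ is the
vertex-set of a cycle, which can be arranged by adding edges.

\begin{Theorem}\label{thm:two}
The pair $(H,\Omega)$ has a rendition if and only if it has no cross.
\end{Theorem}

\subsection{The Flat Wall Theorem}

We follow the terminology of \cite{KTW}. Let $r\ge2$. In the grid with vertex-set
$[2r]\times[r]$, delete the edge from $(x,y)$ to $(x,y+1)$ whenever $x+y$ is even,
and then delete the two vertices of degree one. This is the \emph{elementary
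$r$-wall}, and its subdivisions are the \emph{$r$-walls}. An $r$-wall has
\emph{vertical paths} $Q_1,\dots,Q_r$, where $Q_i$ zigzags from the first row to the
last in columns $2i-1$ and $2i$, and \emph{horizontal paths} $P_1,\dots,P_r$, where
$P_j$ runs from $Q_1$ to $Q_r$ in row $j$. The paths $P_1,Q_1,P_r,Q_r$ form the
\emph{outer cycle} and meet in the four \emph{corners}. The \emph{pegs} are the
vertices that had degree two in the elementary wall. A \emph{subwall} is a wall
whose horizontal and vertical paths are subpaths of horizontal and vertical paths,
respectively. The wall \emph{grasps} a model of $K_t$ if each branch-set includes
$t$ of the sets $V(Q_i\cap P_j)$, with distinct indices $i$ and distinct indices $j$.

A \emph{separation} of $G$ is a pair $(X,Y)$ of edge-disjoint subgraphs with union $G$.

\begin{Definition}
A wall $W$ with outer cycle $D$ is \emph{flat} in $G$ if $G$ has a separation
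$(X,Y)$ with $W\subseteq Y$ such that the set $\Omega=V(X\cap Y)$ is contained in
$V(D)$, includes the pegs of $W$ for some choice of pegs, and, when ordered along
$D$, is such that $(Y,\Omega)$ has a rendition.
\end{Definition}

This is the definition from the introduction of \cite{Chu}. It differs from that of
\cite{KTW} only in that $Y$ need not be an induced subgraph. Some such change is
necessary: Arnon~\cite{Arn} showed that crossing edges with both ends in $\Omega$
make the induced version of the theorem false. For this reason we prove the
affected step in full, as Lemma~\ref{lem:flat}.

The Flat Wall Theorem states that if $R$ is large in terms of $t$ and $r$, then
every $R$-wall in a graph $G$ either grasps a model of $K_t$, or has an $r$-subwall
that is flat in $G-A$ for some set $A$ of size bounded in terms of $t$. The proof in
\cite{RS} gives no explicit value of $R$. Neither does that of Giannopoulou and
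Thilikos~\cite{GT}, who obtained the best possible bound $|A|\le t-5$.
Kawarabayashi, Thomas and Wollan \cite[Theorem~1.5]{KTW} obtained
$R=49152t^{24}(40t^2+r)$ with $|A|\le12288t^{24}$. Chuzhoy~\cite{Chu} reduced this to
$R=O(t(t+r))$ with $|A|\le t-5$, and to our knowledge her bound has not been improved
since. A later version for meshes, by Gorsky, Seweryn and Wiederrecht~\cite{GSW},
deletes $O(t^3)$ vertices. Our main result replaces the term $t^2$ in Chuzhoy's
bound by $t\log^5t$.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $t\ge5$, $r\ge2$
and $R\ge Ct(r+\log^5t)$ be integers, and let $W$ be an $R$-wall in a graph $G$.
Then either $W$ grasps a model of $K_t$ in $G$, or there are a set $A$ of at most
$t-5$ vertices and an $r$-subwall of $W$ that avoids $A$ and is flat in $G-A$.
\end{Theorem}

For very small $r$ a smaller wall suffices, if more vertices may be deleted.

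\begin{Theorem}\label{thm:var}
There is an absolute constant $C$ such that Theorem~\ref{thm:main} holds for all
$R\ge Ctr\sqrt{\log t}$, with the bound $t-5$ replaced by $Ct^2\log t$.
\end{Theorem}

Chuzhoy~\cite{Chu} showed that $R=\Omega(tr)$ is needed if no vertex may be deleted,
even in graphs of maximum degree five. Deleting vertices does not help.

\begin{Theorem}\label{thm:lower}
Let $t\ge5$, $r\ge4$, $a\ge0$ and $2\le R\le(t-4)(r-3)/4$ be integers. Some graph
$G$ with no $K_t$ minor has an $R$-wall none of whose $r$-subwalls is a flat wall in
$G-A$ for any set $A$ of at most $a$ vertices.
\end{Theorem}

So the least admissible $R$ is $\Theta(tr)$ for all $r\ge\log^5t$. The upper bound
$O(tr)$ was previously known only for $r=\Omega(t)$. We do not know whether it holds
for all $r$, and we have not tried to optimize the constants.

\subsection{Outline of the proof}

As in \cite{Chu}, we divide the wall into $\Theta(t^2)$ squares. As in \cite{KTW},
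if none of them contains a suitable flat wall, then many contain a cross, or many are
left by disjoint long jumps, or many are adjacent to a small set of vertices. In each
case we have to build a $K_t$ minor. Chuzhoy leads all $t$ branch-sets through every
square, so her squares have side $\Omega(t)$. This is the source of the term $t^2$.
In our construction the branch-sets travel in different directions, and only
polylogarithmically many visit any one square. A small fraction of the jumps is spent
on letting branch-sets cross, and the others supply the edges of the minor.

Several ideas are borrowed. The removal of Lipschitz strips in Lemma~\ref{lem:grid}
is modelled on Matou\v sek's proof~\cite{Mat} of a theorem of Preiss. For arbitrary
sets $X$ away from the boundary, a grid of side $|X|^{1/4}$ as in that lemma was
obtained in \cite{DFHT}. The packing of short cycles in Lemma~\ref{lem:short} is that
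of Erd\H os and P\'osa~\cite{EP}. Our second moment estimates for lines of random
slope are discrete forms of Kaufman's proof~\cite{Kau} of Marstrand's projection
theorem, with thin sets in the role of Frostman measures. Sorting the candidates for
deletion by their number of attachments is also a feature of \cite{Chu}.

Section~\ref{sec:grid} contains routing lemmas. Sections~\ref{sec:small}
and~\ref{sec:large} construct clique minors in a grid with additional vertices.
Theorems~\ref{thm:main} and~\ref{thm:var} are proved in Section~\ref{sec:proof}, and
Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Routing in a grid}\label{sec:grid}

The vertex $(x,y)$ of a grid lies in column $x$ and row $y$, counted from the left
and from the bottom. Distances in $\mathbb Z^2$ are taken in the maximum norm. If a
grid $\Gamma$ is a subgraph of a graph, then a model in that graph is \emph{rooted}
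if each branch-set meets the first column of $\Gamma$. We first show that a dense set
of vertices can be treated as if it were regularly spaced.

\begin{Lemma}\label{lem:grid}
Let $g\ge1$, let $\Gamma$ be a grid with $m$ columns and $h$ rows, and let $X$ be a
set of at least $g(h+m)$ of its vertices. Then $\Gamma$ has a model of the
$g\times g$ grid in which every branch-set meets $X$, and the branch-sets of the first
column meet the first column of $\Gamma$.
\end{Lemma}

\begin{proof}
We use induction on $h$. Note that $h>g$, because $|X|\le hm$. For $i\in[h]$ put
$\tau(i,0)=0$. For $k=1,\dots,g$ let $\tau(i,k)$ be the least $x$ such that
$(x,i)\in X$ and $x>\tau(i',k-1)$ for all $i'$ with $|i-i'|\le1$. If all these numbers
exist, then the sets
\[
\{(x,i):\tau(i,k-1)<x\le\tau(i,k)\}\qquad(i,k\in[g])
\]
form the required model. Indeed, the sets indexed by $(i,k)$ and $(i+1,k)$ meet a
common column, since $\tau(i,k)>\tau(i+1,k-1)$ and $\tau(i+1,k)>\tau(i,k-1)$.

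Otherwise let $k\le g$ be least such that some $\tau(i_k,k)$ does not exist. For
$j=k,\dots,2$ choose $i_{j-1}$ with $|i_{j-1}-i_j|\le1$ and $\tau(i_{j-1},j-1)$
maximum. Put $x_0=0$, $x_k=m$ and $x_j=\tau(i_j,j)$ for $0<j<k$, and let
$\phi(x)=i_j$ for $x_{j-1}<x\le x_j$. Then $|\phi(x+1)-\phi(x)|\le1$, and exactly
$k-1$ of the vertices $(x,\phi(x))$ belong to $X$.

For $x\in[m]$ and $y\in[h-1]$ let $B(x,y)$ be the set that contains $(x,y)$ if
$y\le\phi(x)$ and contains $(x,y+1)$ if $y\ge\phi(x)$. No integer lies strictly
between $\phi(x)$ and $\phi(x+1)$, so $B(x,y)$ and $B(x+1,y)$ meet a common row.
Hence these sets form a model of the grid with $m$ columns and $h-1$ rows. At least
$|X|-g$ of them meet $X$, and the lemma follows by induction.
\end{proof}

\begin{Definition}
Let $s\ge z\ge1$. An \emph{$(m,s,z)$-array} in a grid is a square subgrid divided into
$m\times m$ square \emph{blocks} of side $s+2z$. The \emph{room} of a block is its
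upper right $s\times s$ subgrid. The \emph{hall} of a block is the union of its rows
$z+1,\dots,2z$ and its columns $z+1,\dots,2z$. A hall has the shape of a plus sign,
and the four disjoint $z\times z$ squares at its extremities are its \emph{arms}.
\end{Definition}

\begin{Lemma}\label{lem:wire}
Let a grid $\Gamma$ contain an $(m,s,z)$-array, and let $4w\le z$. Suppose that at
least $2gm$ rooms are marked, and that $4w$ vertices in the first column of each
marked room are designated as terminals. Then there are distinct marked rooms,
indexed by the vertices of the $g\times g$ grid and called \emph{stations}, and
disjoint paths in $\Gamma$, called \emph{wires}, as follows. Every two stations with
adjacent indices are joined by $w$ wires, and every station with index in the first
column is joined by $w$ wires to the first column of $\Gamma$. A wire meets the rooms
only in those of its ends that are at stations, and these ends are terminals.
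\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:grid} to the $m\times m$ grid of blocks. For $u\in[g]^2$ let
$B_u$ be the resulting set of blocks, and let station $u$ be a marked room in $B_u$.
For adjacent $u,v$ choose neighboring blocks in $B_u$ and $B_v$, and $w$ edges
between their halls. For $u$ in the first column choose a block of $B_u$ on the left
side of the array and $w$ leftmost vertices of its hall, and join them along rows to
the first column of $\Gamma$. The chosen vertices and the ends of the chosen edges are
\emph{exits}. The set $B_u$ has at most $4w$ exits, lying on the outer sides of arms.
It suffices to link them by disjoint paths to terminals of station $u$, through the
halls of $B_u$.

We use Menger's theorem. Let $S$ be a set of fewer vertices than $B_u$ has exits.
Since $|S|<z$, there are $i,j\in[z]$ such that $S$ avoids row $z+i$ and column $z+j$
of every block of $B_u$. These rows and columns form a connected graph $J$. For some
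terminal, $S$ avoids the terminal and the $z$ vertices to its left, one of which is in
$J$. For some exit, $S$ avoids the straight path that starts there and runs through
its arm. One of the $z$ lines of that arm perpendicular to this path also avoids $S$,
and it meets $J$. So $S$ does not separate the exits from the terminals.
\end{proof}

\begin{Lemma}\label{lem:combine}
Let a grid $\Gamma$ with an $(m,s,z)$-array be a subgraph of a graph $G$, and let
$4w\le z$. Suppose that for each of $2gm$ rooms we are given a model of $K_{4w}$ in
$G$ whose branch-sets all meet the first column of that room. If these models are
pairwise disjoint and meet $\Gamma$ only in rooms, then $G$ has a rooted model of
$K_{gw}$.
\end{Lemma}

\begin{proof}
Choose a terminal in each branch-set and apply Lemma~\ref{lem:wire}. Number each set
of $w$ parallel wires. For $i\in[g]$ and $j\in[w]$ let $X_{ij}$ consist of the $j$th
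wires along row $i$ and along column $i$ of the grid of stations, including the $j$th
wire from row $i$ to the first column of $\Gamma$, and of the branch-sets in which
these wires end. The branch-sets at one station are pairwise adjacent. Hence $X_{ij}$
is connected, and it is adjacent to $X_{i'j'}$ at station $(i,i')$.
\end{proof}

The next two sections take place in the following setting.

\begin{Definition}
Let $\Gamma(n,b)$ be the $nb\times nb$ grid, divided into $b\times b$ \emph{tiles}
that we identify with the elements of $[n]^2$. A \emph{placement} selects one vertex
in each tile, called its \emph{pin}. A \emph{net} is a set of tiles. Given a placement
and a family $\cN$ of nets, possibly with repetitions, add to $\Gamma(n,b)$ a new
vertex for each net, its \emph{hub}, adjacent to the pins of the tiles of that net.
We say that $\cN$ \emph{forces} a graph $H$ if for some placement the resulting graph
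has a rooted model of $H$.
\end{Definition}

In proving that $\cN$ forces $H$ we may discard nets and replace nets by subsets.

If $\phi$ is an integer-valued function with $|\phi(x)-\phi(x-1)|\le1$, then the
\emph{line of $\phi$} in a grid is the path that meets each column $x$ in
$(x,\phi(x-1))$ and $(x,\phi(x))$. Each vertex lies on the line of $\phi+j$ for at
most two integers $j$, and the lines of the functions $\phi+2j$ are pairwise disjoint.

\begin{Lemma}\label{lem:slope}
Let $p,q$ be integers with $d=\max\{|p|,|q|\}>0$, and let $\theta$ be uniformly
distributed in $[0,1]$. Then $\Pr(|\theta p-q|<1)\le2/d$.
\end{Lemma}

\begin{proof}
If $|q|>|p|$, the event is impossible. Otherwise it confines $\theta$ to an interval
of length $2/|p|$.
\end{proof}

We also need the standard Chernoff bounds and an inequality of Janson~\cite{Jan}.

\begin{Lemma}\label{lem:tail}
Let $X$ be a random variable with mean $\mu$.

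{\rm(a)} If $X$ is a sum of independent variables with values in $[0,\sigma]$, then
$\Pr(X\le\mu/2)\le e^{-\mu/(8\sigma)}$. If $\sigma=1$, then also
$\Pr(X\ge2\mu)\le e^{-\mu/3}$, and $\Pr(X\ge a)\le2^{-a}$ for $a\ge6\mu$.

{\rm(b)} Let $(J_x)$ be an indexed family of non-empty subsets of a finite set whose
elements are selected independently. Let $I_x$ indicate that all of $J_x$ is selected,
and let $X=\sum I_x$. Then $\Pr(X\le\mu/2)\le e^{-\mu^2/(8\Lambda)}$, where $\Lambda$
is the sum of $\mathbb E(I_xI_{x'})$ over all ordered pairs with
$J_x\cap J_{x'}\ne\emptyset$, including those with $x=x'$.
\end{Lemma}

\section{Small nets and clique minors}\label{sec:small}

A \emph{$(\delta,\sigma)$-family} in $\Gamma(n,b)$ is a family of pairwise disjoint
nets, each of size between $2$ and $\sigma$, that together cover at least $\delta n^2$
tiles. We show that such a family forces a clique of order $\Omega(n)$ if $b$ is large
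enough. In this section and the next, $\delta\in(0,1)$ is fixed, $n$ is sufficiently
large in terms of $\delta$, and implied constants may depend on $\delta$.

Let $\lambda$ be an integer with $\log n\le\lambda^2\le n$, and put
$m=\lfloor n/(\lambda+2)\rfloor$. We use the $(m,\lambda b,b)$-array in the lower left
corner of $\Gamma(n,b)$. Each room consists of $\lambda\times\lambda$ tiles, and only
$o(n^2)$ tiles lie outside the rooms. Order the tiles of a room row by row,
alternately rightwards and leftwards. By nesting the turns we find $b$ disjoint paths
in the room that start in its first column and visit all its tiles in this order. We
call them \emph{lanes} $0,\dots,b-1$.

A \emph{shortcut} of a room is a path made of hubs and of subpaths of lanes numbered
$0$, in any rooms, together with two tiles $x,x'$ of the given room. We require that
the path begins at the hub of a net containing $x$ and ends at the hub of a net
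containing $x'$. A shortcut fixes the pins at which its path enters and leaves lanes,
but the pins of $x$ and $x'$ remain free. By placing these two pins we can therefore
make it join any two lanes of the room with positive numbers. Shortcuts are
\emph{independent} if their paths are disjoint and they use the pins of different
tiles.

\begin{Lemma}\label{lem:short}
Let $C_0=20200/\delta^2$, let $q\ge1$ be an integer with
$C_0\sigma q\log n\le\lambda^2\le n$, and let $\cN$ be a $(\delta,\sigma)$-family.
Then there are independent shortcuts and a family $\cN'$ of subsets of distinct nets
of $\cN$ such that
\begin{itemize}
\item[\rm(i)] each member of $\cN'$ has at least two tiles, all in rooms, and no
shortcut uses its hub or its pins, and
\item[\rm(ii)] at least $\delta m^2/6$ rooms have $q$ shortcuts and have at least
$\delta\lambda^2/6$ tiles covered by $\cN'$.
\end{itemize}
\end{Lemma}

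\begin{proof}
Put $\beta=\lceil100\sigma/\delta\rceil$. Cut the sequence of tiles of each room into
\emph{segments} of length $\beta$, the last one possibly shorter. There are at most
$2n^2/\beta$ segments. We construct shortcuts one at a time. A room is \emph{full} if
it has $q$ shortcuts. A segment is \emph{live} if it has not been used and its room is
not full. Form a multigraph on the live segments: for each unused net with at least
two tiles in live segments, choose two such tiles and join their segments by an edge.

If there are at least $4n^2/\beta$ edges, then some subgraph has minimum degree at
least three, and so there is a cycle of length at most $5\log n$, possibly of length
one or two. Each segment of the cycle contains two of the tiles chosen for its edges.
In all these segments but one, place the two pins on lane $0$ and join them along that
lane. With the hubs this gives a shortcut of the room of the remaining segment.
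Declare the segments and nets of the cycle used, and repeat.

At most $qm^2$ cycles are found. Hence the used segments and nets contain at most
$10\beta qm^2\log n\le\delta n^2/20$ tiles. When the process stops, the unused nets
with two tiles in live segments contain at most $4\sigma n^2/\beta\le\delta n^2/25$
tiles. Delete all these tiles from the nets, as well as the tiles outside the rooms,
and let $\cN'$ consist of the resulting sets of size at least two. Then (i) holds.

The sum of $\max\{|S|-1,0\}$ over all nets $S$ was at least $\delta n^2/2$, and each
deletion lowers it by at most one. So it is still at least $\delta n^2/3$. Each member
of $\cN'$ has at most one tile outside the full rooms, and therefore $\cN'$ covers at
least $\delta n^2/3$ tiles in full rooms. Rooms with fewer than $\delta\lambda^2/6$
covered tiles account for at most $\delta n^2/6$ of these. This implies (ii).
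\end{proof}

The following consequence suffices for Theorem~\ref{thm:var}.

\begin{Lemma}\label{lem:weak}
If $b\ge6$, then every $(\delta,2)$-family in $\Gamma(n,b)$ forces a complete graph of
order $\Omega(n/\sqrt{\log n})$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:short} with $q=6$ and $\lambda=\lceil\sqrt{12C_0\log n}\,\rceil$.
Four lanes and six shortcuts of a room give a model of $K_4$. Now apply
Lemma~\ref{lem:combine} with $w=1$ and $g=\lfloor\delta m/12\rfloor$.
\end{proof}

To avoid losing the factor $\sqrt{\log n}$ we use the shortcuts only for routing.

\begin{Lemma}\label{lem:small}
For every $\delta$ there is $C$ such that if $n\ge Ct$, $2\le\sigma\le\log^3n$ and
$b\ge C\sigma\log^3n$, then every $(\delta,\sigma)$-family in $\Gamma(n,b)$ forces $K_t$.
\end{Lemma}

\begin{proof}
Let $C'\ge1$ be large in terms of $\delta$, and put
\[
\ell=\lceil C'\log n\rceil,\quad \lambda=\lceil3C_0\sigma\ell\log n\rceil,\quad
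w=\ell\lambda,\quad g=\lfloor\delta m/36\rfloor,\quad h=\lfloor\delta\lambda/25\rfloor.
\]
Then $gh=\Omega(n)$, so it suffices to force $K_{gh}$. Since $w=O(\sigma\log^3n)$, we
may assume that $b\ge4w+2$. Apply Lemma~\ref{lem:short} with $q=3w$ and mark the rooms
in (ii). The terminals of a room are the first vertices of its lanes $2,\dots,4w+1$.
Lemma~\ref{lem:wire} gives stations indexed by $[3g]^2$ and wires between them. Call
the station $(x,y)$ \emph{primary} if $x\le g<y\le2g$.

We first move the nets into the primary stations. If a net of $\cN'$ has at least two
tiles in primary stations, restrict it to those tiles. If it has exactly one, choose
another of its tiles. In each room that is not a primary station, pair up consecutive
chosen tiles, leaving at most one over. Place the pins of each pair on lane $1$ and
join them along it. This connects two hubs, and we regard the result as the hub of a
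new net consisting of two tiles in primary stations. Discard all other nets. We now
have disjoint nets of sizes between $2$ and $\sigma$ inside the primary stations. They
cover at least $\delta g^2\lambda^2/6-m^2\ge\delta g^2\lambda^2/7$ tiles.

Choose $\theta,\theta'\in[0,1]$ and a \emph{root} tile in each net, uniformly and
independently. The \emph{red lines} are the lines of the functions
$x\mapsto i+\lfloor\theta x\rfloor$, for $i\in[2g]$, in the grid of stations
$[g]\times[3g]$. To the primary station $(x,y)$ we assign the red line with
$i=y-\lfloor\theta x\rfloor$, which passes through it. Each line is assigned to at
most $g$ stations. \emph{Blue lines} are defined and assigned in the same way, using
$\theta'$. For a covered tile $x$ let $v(x)$ be its station and $u(x)$ the station of
the root of its net. Let $A(x)$ be the red line assigned to $v(x)$, and $B(x)$ the
blue line assigned to $u(x)$.

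\claim{1}{For some outcome there is a set $E$ of at least $\delta g^2\lambda^2/28$
covered tiles, none a root, such that for each $x\in E$ at most $16g\lambda^2$ covered
tiles $x'$ satisfy $B(x')=B(x)$, and at most $c\lambda^2\log n$ of them also satisfy
$A(x')=A(x)$. Here $c$ is an absolute constant.}

To prove (1), fix a covered tile $x$ and condition on the root of its net. Another net
$S$ has its root in station $u$ with probability $|S\cap u|/|S|$. Hence the expected
number of tiles $x'$ with $u(x')=u$ is at most $\sigma+\lambda^2\le2\lambda^2$, and
the first count in (1) has expectation at most $2g\lambda^2$. For the second count,
let $d_1$ be the distance from $u(x)$ to $u(x')$ and $d_2$ that from $v(x)$ to
$v(x')$. Given the roots, Lemma~\ref{lem:slope} shows that both lines of $x'$ agree
with those of $x$ with probability at most
\[
\frac{4}{1+d_1}\cdot\frac{4}{1+d_2}\le\frac8{(1+d_1)^2}+\frac8{(1+d_2)^2}.
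\]
At most $8d$ stations are at distance $d\ge1$ from a given one. Summing over $x'$ and
averaging over the roots, the second count has expectation at most
$24\lambda^2(1+\sum_{d\le g}8/d)$. By Markov's inequality each count exceeds eight
times the stated bound with probability at most $1/8$, and $x$ is a root with
probability at most $1/2$. So $x$ qualifies for $E$ with probability at least $1/4$.
This proves (1), and we fix such an outcome.

Take $g$ red and $g$ blue \emph{groups}, each consisting of $h$ \emph{labels} of its
color. Let every group select every line of its color independently with probability
$\rho=\ell/g$.

\claim{2}{For some outcome, every line is selected by at most $2\ell$ groups, and for
every red group and every blue group there are at least $\delta\ell^2\lambda^2/56$
tiles $x\in E$ such that the first selected $A(x)$ and the second selected $B(x)$.}

The first assertion fails with probability at most $4ge^{-\ell/3}$. For a given pair
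of groups, the number of tiles in the second assertion has mean
$\mu=\rho^2|E|\ge\delta\ell^2\lambda^2/28$. At most $g\lambda^2$ tiles have a given
red line. Together with (1), this shows that in Lemma~\ref{lem:tail}(b)
\[
\Lambda\le\mu\,(c\lambda^2\log n+17\rho g\lambda^2)\le(c+17)\mu\ell\lambda^2.
\]
The pair therefore fails with probability at most $\exp(-\delta\ell/(224(c+17)))$,
which is less than $n^{-3}$ when $C'$ is large. A union bound proves (2), and we fix
such an outcome.

Next, each net picks a uniformly random blue label among those whose group selected
the common blue line of its tiles. Each $x\in E$ picks a uniformly random red group
among those that selected $A(x)$. The choices are independent, and a choice is omitted
if there is no candidate. Fix a blue label and a red group, and count the tiles of $E$
that pick this group and whose net picks this label. By (2) the mean is at least
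\[
\frac{\delta\ell^2\lambda^2}{56}\cdot\frac1{2\ell h}\cdot\frac1{2\ell}
=\frac{\delta\lambda^2}{224h}\ge2h.
\]
Different nets contribute independently, and each contributes at most $\sigma$. As
$h/\sigma=\Omega(\log^2n)$, Lemma~\ref{lem:tail}(a) shows that for some outcome all
these counts are at least $h$. Distributing the tiles among the labels of the red
group, we obtain the following.

\claim{3}{Distinct tiles of $E$ can be assigned to the pairs consisting of a red and a
blue label, so that if $x$ is assigned to a pair, then the group of the red label
selected $A(x)$ and the net of $x$ picked the blue label.}

We now build the branch-sets. The \emph{territory} of a label in the $i$th group of
its color is the union of column $i$ of the grid $[g]\times[3g]$ and the lines selected
by that group. Every line meets every column, and by (2) every group selected a line.
So the territory is connected and meets the first column. A station lies on at most
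four lines, and hence in the territories of at most $(8\ell+2)h\le w$ labels. We can
thus give each label a private wire for every edge of its territory, and a private
wire to the first column of $\Gamma(n,b)$. Give it also the lanes that start at the
ends of its wires. At each station of its territory the label owns between one and
four lanes, and we join them by at most three shortcuts of that station. The $3w$
shortcuts suffice. Now the labels own disjoint connected subgraphs, each meeting the
first column of $\Gamma(n,b)$.

If a net picked a blue label, place the pin of its root on a lane of that label, and
give the hub to that label. If $x$ is assigned to a pair in (3), place its pin on a
lane of the red label of the pair. These lanes exist by the definition of territory,
and no pin is placed twice because $E$ contains no root. Every red subgraph is now
adjacent to every blue one. Merging them in pairs gives a rooted model of $K_{gh}$.
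\end{proof}

\section{Large nets and clique minors}\label{sec:large}

The results of this section yield the bound $t-5$. Here nets may be large and may
overlap. A \emph{dyadic square} of side $L=2^j$, where $j\ge0$, is the set of points
of $\mathbb Z^2$ in $(iL,(i+1)L]\times(i'L,(i'+1)L]$ for some integers $i,i'$. A net
in $\Gamma(n,b)$ is \emph{thin} if, for every $L$, it has at most $bL$ tiles in each
dyadic square of side $L$.

\begin{Lemma}\label{lem:comb}
Let $n$ be sufficiently large and let $b\le n$ be even. Let $Q$ be an $L\times L$
square of tiles such that the concentric $7L\times7L$ square $Q^+$ is contained in
$\Gamma(n,b)$, and let $1\le k\le t\le bL/8$. Let $\cU$ be a family of at most $t$
nets in $Q$, each of size at least $10^6t(L/b+\log n)\log n$. Let $\cV$ be a family of
thin nets in $Q$, each of size at least $10^6k\log^2n$. Then there are a placement of
the pins of $Q$ and disjoint connected subgraphs $Z_1,\dots,Z_t$ of $Q^+$, each
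meeting the first column of $Q^+$, such that
\begin{itemize}
\item[\rm(i)] for $2\le i\le t$, the graph $Z_i$ is adjacent to $Z_1$ and to $Z_{i-1}$,
\item[\rm(ii)] every net of $\cU$ has a pin in each of $Z_1,\dots,Z_t$, and
\item[\rm(iii)] at least $|\cV|/5$ nets of $\cV$ have a pin in each of $Z_1,\dots,Z_k$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $s=bL$, and choose coordinates in which $Q$ has vertex-set $[s]^2$. Choose
$\theta\in[0,1]$ uniformly. Let $\phi(x)=\lfloor\theta x\rfloor$ for $0\le x\le s$,
and let $\phi$ be constant for $x\le0$ and for $x\ge s$. The lines of $\phi+2j$ for
$|j|\le s$, together with the columns of $Q^+$, contract to a grid. We work in that
grid, and \emph{row $j$} now means the line of $\phi+2j$. For a tile of $Q$ with first
column $x$, exactly $b/2$ of the vertices $(x,\phi(x)+2j)$ lie in the tile, and they
all have $|j|\le s/2$. Choose one of them as the pin, uniformly and independently. For
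a net $S$ let $F(S)$ be the set of rows that contain a pin of $S$.

\claim{1}{With probability $1-o(1)$, every $S\in\cU$ has
$|F(S)|\ge5000t\log n$. Each $S\in\cV$ has $|F(S)|\ge5000k\log n$ with probability at
least $1/2$.}

Given $\theta$, a row is available to at most $L$ tiles, and each chooses it with
probability $2/b$. By Lemma~\ref{lem:tail}(a), with probability $1-o(1)$ no row
receives more than $12(L/b+\log n)$ pins. This gives the first assertion. Two tiles
whose positions differ by $(p,q)$ can choose the same row only if $|\theta p-q|<1$. By
Lemma~\ref{lem:slope}, tiles at distance $d$ do so with probability at most $4/(bd)$.
The tiles at distance less than $2^{i+1}$ from a given one lie in nine dyadic squares
of side $2^{i+1}$. Hence, for $S\in\cV$, the expected number of ordered pairs of tiles
of $S$ with the same row, equal pairs included, is at most
\[
|S|\Bigl(1+\sum_{0\le i\le\log n}9b2^{i+1}\cdot\frac4{b2^i}\Bigr)\le100|S|\log n.
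\]
With probability at least $1/2$ the number is at most twice this. In that case
$|F(S)|\ge|S|/(200\log n)$ by the Cauchy--Schwarz inequality. This proves (1).

Initially let $Z_i$ run from the first column along row $s+1-i$ to column $-i$, and
then down to row $1-s$. Extend $Z_1$ to row $-s$ and along it to column $-t$. Then (i)
holds. A \emph{finger of width $j$ at $y$}, where $j\le t$, is the following
modification. For every $i\le j$, the part of $Z_i$ in column $-i$ between rows $y+i$
and $y+2j+1-i$ is replaced by a detour along these two rows and column $2s-i$. The
detours are nested, so the graphs $Z_i$ stay disjoint, and afterwards $Z_i$ contains
all the pins of row $y+i$. The finger \emph{occupies} rows $y+1,\dots,y+2j$. Fingers
that occupy disjoint sets of rows can be installed together. We only install fingers
that occupy some row in $[-s/2,s/2]$. As $t\le s/8$, these lie within the vertical
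parts of the $Z_i$.

The \emph{experiment of width $j$} proposes each integer independently with
probability $1/(16j)$. It accepts a proposed integer if no other integer at distance
less than $2j$ is proposed. Fingers of width $j$ at accepted integers occupy disjoint
sets of rows.

\claim{2}{A given set $F$ of integers contains no accepted integer with probability at
most $e^{-|F|/(96j)}$.}

Indeed, each integer is accepted with probability at least $1/(32j)$. Cut $\mathbb Z$
into intervals of length $2j$. An interval $I$ contains at most one accepted integer,
so $F\cap I$ contains one with probability at least $|F\cap I|/(32j)$. If we take
every third interval, these events are independent, and we can do so in such a way
that the intervals taken contain a third of $F$. This proves (2).

Run two independent experiments, of widths $t$ and $k$. Install the fingers accepted
by the first, and those fingers accepted by the second that share no row with them.
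By (1), and by (2) applied to the at most $t^2\le n^4$ translates $F(S)-i$ with
$S\in\cU$ and $i\le t$, condition (ii) holds with probability $1-o(1)$.

Call a row $z$ \emph{clear} if the first experiment proposes no integer in
$(z-4t,z+2t]$. An accepted finger of the second experiment that occupies a clear row
of $F(S)$ is installed. A row fails to be clear with probability at most $3/8$. So,
given $F(S)$, at least a quarter of its rows are clear with probability at least
$1/2$. By (1), a net $S\in\cV$ therefore has pins in $1250k\log n$ clear rows with
probability at least $1/4$. When it does, (2) applied to the second experiment shows
that it has a pin in each of $Z_1,\dots,Z_k$ with probability $1-o(1)$. Thus for each
$S\in\cV$, this event and (ii) hold together with probability more than $1/5$. The
lemma follows by averaging.
\end{proof}

Let $K_t^-$ denote $K_t$ with one edge deleted. When $7$ divides $n$, the
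\emph{middle} of $\Gamma(n,b)$ is the concentric square of $n/7\times n/7$ tiles.

\begin{Lemma}\label{lem:large}
For every $\delta$ there is $C$ such that the following holds with $p=\delta/30$. Let
$4\le k\le t$, let $n\ge Ct$ be divisible by $7$, and let $b$ be even with
$C\log^5n\le b\le n$. Let $\cU$ and $\cV$ be families of nets in the middle of
$\Gamma(n,b)$, where $\cU$ consists of $t-k$ nets of size at least $pn^2/2$. If
$k\ge5$, assume also that
\begin{itemize}
\item[\rm(i)] $\cV$ has at most $\delta n^2/12$ nets, each of size at most $pn^2$, and
\item[\rm(ii)] each tile is in at most $k$ nets of $\cV$, and
$\sum_{S\in\cV}|S|\ge\delta kn^2$.
\end{itemize}
Then $\cU$ and $\cV$ together force $K_t^-$.
\end{Lemma}

\begin{proof}
The family $\cU$ satisfies the hypothesis of Lemma~\ref{lem:comb} when $Q$ is the
middle. If $k=4$, apply that lemma with no thin nets, and add the hubs of $\cU$ to
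$Z_5,\dots,Z_t$, one to each. All pairs of the resulting branch-sets are adjacent,
except possibly $Z_2$ and $Z_4$.

Now let $k\ge5$, and put $\kappa=\lceil10^6k\log^2n\rceil$. Call a net of $\cV$
\emph{small} if it has fewer than $4\kappa$ tiles. Call any other net of $\cV$
\emph{spread} if it has a thin subset of size $\kappa$, and \emph{compact} otherwise.
The nets of one of these three kinds have total size at least $\delta kn^2/3$.

Suppose first that the small nets do. Any collection of them covers at least
$\sum|S|/k$ tiles. By Hall's theorem they have pairwise disjoint subsets of sizes
$\lfloor|S|/k\rfloor=O(\log^2n)$. The subsets of size at least two cover at least
$\delta n^2/3-2|\cV|\ge\delta n^2/6$ tiles, and so they force $K_t$ by
Lemma~\ref{lem:small}.

Suppose next that the spread nets do. By (i) there are at least $10k$ of them. Apply
Lemma~\ref{lem:comb} to the middle, to $\cU$, and to thin subsets of the spread nets.
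Add the hubs of $k$ nets as in (iii) of that lemma to $Z_1,\dots,Z_k$, and the hubs of
$\cU$ to $Z_{k+1},\dots,Z_t$, one to each. This is a rooted model of $K_t$.

We may therefore assume that the compact nets have total size at least
$\delta kn^2/3$. Say that a compact net $S$ is \emph{eligible} for a dyadic square $Q$
of side $L$ if $S\cap Q$ has a thin subset of size $bL$, and $|S|\le4\kappa L/b$. Note
that then $L<\kappa/b=O(n/\log^3n)$.

\claim{1}{At least half of the tiles of a compact net $S$ lie in squares for which $S$
is eligible.}

To prove (1), let $S'$ be a maximal thin subset of $S$, so that
$|S'|<\kappa\le|S|/4$. Call a dyadic square of side $L$ \emph{saturated} if it contains
exactly $bL$ tiles of $S'$. By maximality, the saturated squares cover $S\setminus S'$.
The maximal ones are disjoint, and so their sides sum to less than $\kappa/b$. Those
among them of side less than $b|S|/(4\kappa)$ therefore contain at most $|S|/4$ tiles
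altogether. The net $S$ is eligible for the others, and (1) follows.

By (1) we can fix $L$ for which there are at least $\delta kn^2/(6\log n)$ pairs
$(S,x)$ such that $x\in S$ and $S$ is eligible for the dyadic square of side $L$
containing $x$. Put
\[
y=\Bigl\lfloor\frac{\delta kbL}{48\kappa\log n}\Bigr\rfloor
=\Theta\Bigl(\frac{bL}{\log^3n}\Bigr),\qquad w=\lfloor y/20\rfloor.
\]
At most $(n/L)^2$ dyadic squares of side $L$ meet the middle. While some unserved
square has $y$ unassigned eligible nets, assign $y$ such nets to it and call it
\emph{served}. At the end, at most $y(n/L)^2$ nets are assigned or are eligible for an
unserved square. Each has size at most $4\kappa L/b$, so they account for at most
$\delta kn^2/(12\log n)$ pairs. In every other pair $x$ lies in a served square, and
by (ii) one square accounts for at most $kL^2$ pairs. Hence at least
$\delta n^2/(12L^2\log n)$ squares are served.

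Let $Q$ be a served square. Since $bL\ge10^6\cdot4w\log^2n$, we can apply
Lemma~\ref{lem:comb} to $Q$ and to thin subsets of its $y$ nets, with $4w$ in place of
both $k$ and $t$, and with no nets of the first kind. Adding one hub to each $Z_i$
gives a model of $K_{4w}$. It uses only $Q^+$ and hubs of nets assigned to $Q$, and
each of its branch-sets meets the first column of $Q^+$.

Put $m=\lfloor n/(9L)\rfloor-1$. Classify the served squares by their positions modulo
$9L$ in both coordinates. One of the $81$ classes contains at least
$\delta m^2/(12\log n)$ squares $Q$, and the corresponding squares $Q^+$ are rooms of a
single $(m,7bL,bL)$-array. Their models are disjoint. By Lemma~\ref{lem:combine} there
is a rooted model of $K_{gw}$ with $g=\lfloor\delta m/(24\log n)\rfloor$. As
$m=\Omega(\log^3n)$, we have $gw=\Omega(nb/\log^4n)$, and this exceeds $t$.
\end{proof}

\section{Proof of the Flat Wall Theorem}\label{sec:proof}

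We begin with the lemma that produces flat walls. Its proof adapts the argument of
\cite[Lemma~5.1]{KTW}. A subwall is \emph{solid} if it corresponds to a translate of a
smaller elementary wall by a vector with even coordinates.

\begin{Lemma}\label{lem:flat}
Let $W_1$ be a wall in a graph $H$, and suppose that no two disjoint paths of $H$ join
the two pairs of opposite corners of $W_1$. Let $W'$ be a solid subwall of $W_1$ that
avoids the first three and the last three horizontal and vertical paths. Then some
separation $(X,Y)$ of $H$ shows that $W'$ is flat and satisfies
$V(Y)\cap V(W_1)=V(W')$.
\end{Lemma}

\begin{proof}
Let $D$ be the outer cycle of $W'$, and put $O=W_1-V(W')$ and $M=W'-V(D)$. Then $O$ is
connected, and $M$ is connected or null. Choose as the pegs of $W'$ its vertices with
a neighbor in $O$. There are disjoint paths $L_1,\dots,L_4$ through $O$ from the
corners $c_1,\dots,c_4$ of $W'$, listed in cyclic order, to the corners of $W_1$.

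By Theorem~\ref{thm:two}, $H$ has a rendition with the corners of $W_1$ on the
boundary. A connected graph that meets $F(c)$ and contains a node contains a node of
$c$. The four paths $L_i$ therefore show that $D$ is contained in no graph $F(c)$. So
the set $N$ of nodes on $D$ divides $D$ into at least two paths, each contained in
some $F(c)$. Replace each such path by an arc of the boundary of its cell that has the
same ends and no node in its interior. The arcs form a simple closed curve, which
divides the sphere into an inner disk, contained in $\Delta$, and an outer disk. Let
$H_{\rm in}$ be the union of the nodes in the closed inner disk and the graphs $F(c)$
of the cells in it. Define $H_{\rm out}$ likewise. These two graphs have exactly $N$ in
common. By Theorem~\ref{thm:two}, neither $(H_{\rm in},N)$ nor $(H_{\rm out},N)$ has a
cross. The graph $O$ avoids $N$ and contains the corners of $W_1$, so it is disjoint
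from $H_{\rm in}$.

We claim that $M$ is disjoint from $H_{\rm out}$. Suppose not; then $M$ is non-null and
disjoint from $H_{\rm in}$. Let $I_i$ be the subpath of $D$ going clockwise from $c_i$
to the first vertex $u_i$ with a neighbor in $M$. The four paths $I_i\cup L_i$ are
disjoint. The graph $M$ contains a node, for otherwise all the $u_i$ lie in one graph
$F(c)$ and $c$ has four nodes. Each $I_i$ contains a node too. Otherwise it lies in
some $F(c)$, and $c$ has two nodes on $D$, a third on $L_i$ and a fourth in $M$. Join
$u_1$ to $u_3$ through $M$, join $c_2$ to $c_4$ through $O$, and extend the four ends
along the paths $I_i$ to the nearest nodes. A path can change cells only at a node, so
the result is a cross in $(H_{\rm out},N)$. This contradiction proves the claim.

Let $X=H_{\rm out}-E(D)$ and $Y=H_{\rm in}\cup D$. Then $W'\subseteq Y$, and
$\Omega=V(X\cap Y)=V(D)\cap V(H_{\rm out})$ includes all the pegs. An edge of $Y$
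outside $H_{\rm in}$ joins consecutive vertices of $\Omega$, and so belongs to no cross.
Thus a cross in $(Y,\Omega)$ would be a cross in $(H_{\rm in},N)$. By
Theorem~\ref{thm:two}, $(Y,\Omega)$ has a rendition.
\end{proof}

We quote two results, \cite[Lemmas~2.1 and~4.4]{KTW}. A \emph{$W$-path} is a path with
at least one edge that meets the subgraph $W$ exactly in its ends.

\begin{Lemma}\label{lem:ktw}
Let $W$ be a subgraph of $G$, let $\sim$ be a reflexive symmetric relation on $V(W)$,
and let $k\ge1$. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] There are $k$ disjoint $W$-paths, the $i$th with ends $x_i,y_i$, such
that $x_i\not\sim y_i$ for all $i$ and $x_i\not\sim x_j$ for $i\ne j$.
\item[\rm(b)] There are $A_0\subseteq V(G)$ and $Z\subseteq V(W)$ with $|A_0|\le k-1$
and $|Z|\le3k-3$ such that, whenever a $W$-path in $G-A_0$ has unrelated ends, each of
its ends is related to a vertex of $Z$.
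\end{itemize}
\end{Lemma}

\begin{Lemma}\label{lem:pair}
If $Y$ is a set of vertices of a connected graph of maximum degree at most four, then
the graph has at least $(|Y|-1)/4$ disjoint paths, each joining two distinct vertices
of $Y$.
\end{Lemma}

Next we relate an $R$-wall $W$ to the setting of the preceding sections. Define
$f:V(W)\to[R]^2$ by sending the vertex $(x,y)$ of the elementary wall to
$(\lceil x/2\rceil,y)$, and all vertices subdividing an edge to the image of one fixed
end of that edge. The set $f^{-1}(i,j)$ is connected and includes $V(Q_i\cap P_j)$.
Contracting these sets turns $W$ into the $R\times R$ grid. The \emph{distance} between
vertices of $W$ is the distance between their images.

\begin{Definition}
Let $t$ and $b$ be given. A \emph{plan of order $n$} consists of $n+t$ disjoint
intervals of columns and $n+t$ disjoint intervals of rows of the $R\times R$ grid,
called \emph{bands}, and of $8b$ chosen members of each band, the middle two of which
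are not consecutive. The chosen rows and columns, truncated at the outermost ones,
form a subdivision of $\Gamma(n+t,8b)$. The vertices that $f$ maps into it are
\emph{street vertices}. The leftmost $t$ columns of tiles and the top $t$ rows of tiles
form the \emph{margin}. The rest is a copy of $\Gamma(n,8b)$, the \emph{street grid}.
The \emph{center} of a tile is its vertex $(4b,4b)$, and its \emph{central face} is the
face with the center as lower left corner. The \emph{island} of a tile is the connected
subgraph of $W$ induced by the vertices mapped into the interior of the central face.
\end{Definition}

\begin{Lemma}\label{lem:transfer}
Let $W$ be a wall in $G$ with a plan of order $n$. Each of the following implies that
$W$ grasps a model of $K_t$.
\begin{itemize}
\item[\rm(a)] Some minor of $G$ in which the street vertices have been contracted to
$\Gamma(n+t,8b)$ has a model of $K_t^-$ that avoids the margin and is rooted in the
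street grid.
\item[\rm(b)] Some family $\cN$ forces $K_t^-$ in $\Gamma(n,b)$, and $G$ has pairwise
disjoint connected subgraphs $B_S$ $(S\in\cN)$ and $M_x$ $(x\in\bigcup\cN)$ without
street vertices, such that $M_x$ includes the island of tile $x$ of the street grid,
and $B_S$ is adjacent to $M_x$ whenever $x\in S$.
\end{itemize}
\end{Lemma}

\begin{proof}
Assume (a). Give the first column of the street grid the number $0$, and let the $i$th
branch-set contain $(0,y_i)$, where $y_1>\dots>y_t$. Extend it along its row to
$(-i,y_i)$, and then alternately up and left until it reaches column $-2t$. The numbers
$y_i-i$ differ by at least two, so these extensions are disjoint. Each contains $t$
vertices in distinct rows and distinct columns, and each such vertex includes a set
$f^{-1}(i',j')$. The missing edge of $K_t$ is supplied along column $-2t-1$. The
resulting model is grasped by $W$.

Assume (b), and fix a suitable placement. Contract each $B_S$ to a vertex. Contract
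each $M_x$, with the interior of the bottom side of the central face, into the center
of tile $x$. By (a) it is enough to find a subdivision of $\Gamma(n,b)$ in
$\Gamma(n,8b)$ in which every pin is the center of its tile and the rows extend
disjointly to the first column.

For each row of tiles choose a function $\phi$ with values in $[-2b,-2]$ and
$|\phi(x)-\phi(x-1)|\le1$ that equals $-2q$ on columns $2b,\dots,6b$ of every tile whose
pin has local coordinates $(p,q)$. Take the lines of $\phi+4b+2j$ for $j\in[b]$, with
heights measured within that row of tiles. Do the same for each column of tiles, with
the coordinates exchanged. The lines of one direction stay between local coordinates
$2b+2$ and $6b-2$, where those of the other direction are straight. So the lines form
the required subdivision: in each tile, row $q$ and column $p$ meet at $(4b,4b)$.
\end{proof}

We can now prove the main theorem, which we state again.

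\begin{Theorem}\label{thm:again}
There is an absolute constant $C$ such that if $t\ge5$, $r\ge2$ and
$R\ge Ct(r+\log^5t)$, then every $R$-wall $W$ in a graph $G$ either grasps a model of
$K_t$, or has an $r$-subwall that is a flat wall in $G-A$ for some set $A$ of at most
$t-5$ vertices.
\end{Theorem}

\begin{proof}
Put $\delta=1/4000$, $p=\delta/30$ and $\eta=\delta/12$. Let $C_1$ be the constant of
Lemma~\ref{lem:large}. Let $n=C_2t$, where the absolute constant $C_2$ is a
sufficiently large multiple of $56$, and let $b$ be the least even integer with
$b\ge C_1\log^5n$. Then $b\le n$, and terms $O(tn)$ are negligible compared with $n^2$.
Put $T=\lfloor R/(30n)\rfloor$. Since $b=O(\log^5t)$, we can choose $C$ so that
\[
T\ge1000(b+r).
\]
Assume that $W$ grasps no model of $K_t$. Apply Lemma~\ref{lem:ktw} with
$k=\lceil\eta n^2\rceil$, two vertices being related if their distance is at most $T$.

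\claim{1}{Outcome (a) of Lemma~\ref{lem:ktw} does not occur.}

Suppose that it does. Put $n'=\lfloor R/T\rfloor-t-3$, so that $28n\le n'\le31n$. Take
a plan of order $n'$ whose bands are consecutive intervals of length $T$. In each
direction the first band starts at a uniformly random position in $(T,2T]$. Choose the
first $4b$ and the last $4b$ members of each band. Every vertex of $W$ is a street
vertex, or lies in an island, or lies in the connected part of $W$ that surrounds the
streets. Call this part and the islands \emph{regions}. Color each island black or
white at random, and color the surrounding region white. Keep the $i$th path if $x_i$
is in a black island of the street grid and $y_i$ is in a white region.

The vertices $x_i$ are pairwise more than $T$ apart, so only $O(tn)$ of them are within
$(t+4)T$ of the boundary of the $R\times R$ grid. A given vertex is a street vertex with
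probability at most $16b/T$, and $x_i$ and $y_i$ are never in the same island. So each of
the remaining paths is kept with probability at least $1/5$. Fix an outcome in which at
least $\eta n^2/6$ paths are kept. Their ends $x_i$ lie in distinct islands.

If a white region contains $j\ge2$ ends of kept paths, then Lemma~\ref{lem:pair} joins
at least $\lceil(j-1)/4\rceil\ge j/5$ pairs of them by disjoint paths in that region.
Each pair gives a path between two black islands. If a white island of the street grid
contains exactly one end, we retain that path as it is. There are only $O(tn)$ other
regions. We obtain at least $\eta n^2/40$ disjoint paths that join disjoint pairs of
islands of the street grid, and whose interiors avoid these islands and the streets.
The corresponding pairs of tiles form an $(\eta/20000,2)$-family in $\Gamma(n',b)$,
which forces $K_t$ by Lemma~\ref{lem:small}. Apply Lemma~\ref{lem:transfer}(b), with the
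islands as the graphs $M_x$ and the interiors of the paths as the graphs $B_S$. (A path
that is a single edge may first be subdivided. The new vertex can be suppressed
afterwards, since it is not by itself a branch-set of a grasped model.) This
contradiction proves (1).

Hence there are sets $A_0$ and $Z$ as in Lemma~\ref{lem:ktw}(b), with
$|A_0|\le\eta n^2$ and $|Z|\le3\eta n^2$. Now take $n+2t$ consecutive bands of length
$10T$ in each direction. A \emph{plot} is the product of a column band and a row band.
A plot is \emph{clean} if it is one of the central $n/8\times n/8$ plots and contains
the image of no vertex of $Z\cup(A_0\cap V(W))$. At least $(1/64-4\eta)n^2$ plots are
clean.

For a clean plot $x$ let $W_x$ and $W'_x$ be a solid $4T$-subwall and a solid
$r$-subwall of $W$, placed as nearly as possible in the center of the plot. Then $W_x$
is at distance more than $T$ from all vertices mapped outside the plot, and $W'_x$ is at
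distance more than $T$ from $W-V(W_x)$. In particular,

\claim{2}{if a $W$-path in $G-A_0$ has an end in $W_x$, then its ends are at distance
at most $T$.}

Let $H_x$ be the subgraph of $G$ induced by $W_x$ and all components of $G-A_0-V(W)$
that have a neighbor in $W_x$. The graphs $H_x$ are connected and avoid $A_0$, and by
(2) they are pairwise disjoint. Let $A_x$ be the set of vertices of $A_0$ with a
neighbor in $H_x$. Call $x$ \emph{crossed} if $H_x$ has disjoint paths joining the two
pairs of opposite corners of $W_x$.

We shall use the following \emph{standard plans} of order $n$. Discard any $t$ row bands
and any $t$ column bands. Prescribe a parity for rows and one for columns, and choose
the first $4b$ and the last $4b$ members of that parity in each remaining band. A
surviving clean plot $x$ corresponds to a tile in the middle of the street grid, and
the island of this tile includes $W_x$ and avoids $A_0$.

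\claim{3}{Fewer than $n^2/1000$ clean plots are crossed.}

Suppose otherwise, and take a standard plan in which all clean plots survive. For a
crossed plot $x$, join the corners of $W_x$ to the four different sides of the central
face, in cyclic order, by disjoint paths through the part of the island outside $W_x$.
Contract the interior of each side into its clockwise end. The two paths in $H_x$ then
provide both diagonals of the face, so its corners form a $K_4$. Extend the corners by
disjoint paths in the tile to the first column of the tile. At least $n^2/9000$ of these
tiles have the same coordinates modulo three, and they are rooms of an
$(m,8b,8b)$-array with $m\le n/3$. As $n^2/9000\ge2tm$, Lemma~\ref{lem:combine} with
$w=1$ and Lemma~\ref{lem:transfer}(a) give a grasped model of $K_t$. This proves (3).

\claim{4}{If $x$ is clean and not crossed, then $W'_x$ is a flat wall in $G-A_x$.}

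Let $(X,Y)$ be the separation of $H_x$ given by Lemma~\ref{lem:flat}. It suffices to
show that no vertex $y$ of $Y$ has a neighbor $v$ in $G-A_x$ outside $H_x$, for then we
can add the rest of $G-A_x$ to $X$. By the definitions of $H_x$ and $A_x$, such a vertex
$v$ belongs to $W-V(W_x)$ and not to $A_0$. By (2), $y$ is not in $W'_x$, and hence it
lies in a component $J$ of $G-A_0-V(W)$. By (2) again, $J$ has no neighbor in $W'_x$. So
it has a neighbor in $W_x-V(W'_x)$, which is outside $Y$. This gives a path of $H_x$
from $y$ to a vertex outside $Y$ that avoids $X\cap Y$, which is impossible. This
proves (4).

By (3) there is a set $\mathcal P$ of at least $n^2/100$ clean plots that are not
crossed. By (4) we may assume that $|A_x|\ge t-4$ for all $x\in\mathcal P$, and we derive
a contradiction. Call $a\in A_0$ \emph{popular} if $a\in A_x$ for more than $pn^2$ plots
$x\in\mathcal P$. Let $U$ consist of $t-4$ popular vertices if there are that many, and
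of all popular vertices otherwise. Put $k=t-|U|$. If $k\ge5$, let each $x\in\mathcal P$
select $k-4\ge k/5$ vertices of $A_x\setminus U$. No selected vertex is popular.

Discard $t$ row bands and $t$ column bands, including all those that meet
$f(U\cap V(W))$. At most $tn$ plots of $\mathcal P$ are lost. If $k\ge5$, at least
$kn^2/1000$ selections are made by surviving plots. Divide the selected vertices into
four classes by the parities of the coordinates of their images, putting vertices
outside $W$ in any class. Some class $V$ receives at least $\delta kn^2$ of these
selections. If $k=4$, put $V=\emptyset$. Prescribe for rows and for columns the parities
opposite to those of $V$. In the resulting standard plan no vertex of $U\cup V$ is a
street vertex.

For $a\in U$ form the net of surviving plots $x\in\mathcal P$ with $a\in A_x$. It has at
least $pn^2-tn\ge pn^2/2$ tiles. For $a\in V$ form the net of surviving plots that
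selected $a$. Since $|V|\le\eta n^2$, these two families satisfy the hypotheses of
Lemma~\ref{lem:large}, and so they force $K_t^-$. Apply Lemma~\ref{lem:transfer}(b),
representing the net of $a$ by the vertex $a$ itself, and taking for $M_x$ the union of
$H_x$ and the island of $x$. We conclude that $W$ grasps a model of $K_t$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Repeat the preceding proof up to (4), with $b=6$ and
$n=C_2t\lceil\sqrt{\log t}\,\rceil$. The inequality $T\ge1000(b+r)$ holds when
$R\ge Ctr\sqrt{\log t}$ and $C$ is large. In (1) use Lemma~\ref{lem:weak} in place of
Lemma~\ref{lem:small}. It forces $K_t$ when $C_2$ is large. Claims (2)--(4) are
unchanged. By (3) and (4) some $W'_x$ is flat in $G-A_x$, and
$|A_x|\le\eta n^2=O(t^2\log t)$.
\end{proof}

\section{A lower bound}\label{sec:lower}

We scatter about $t^2$ non-planar spots over a grid, making each so wide that deleting
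$a$ vertices cannot destroy it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the grid whose vertices are the points of $[1,2R]\times[1,R]$ with both coordinates
multiples of $1/(a+2)$. The elementary $R$-wall, drawn on the integer points, gives an
$R$-wall $W$ in this grid. For $i,j\in[R-1]$ both divisible by $r-3$, call the open
square $(2i,2i+1)\times(j,j+1)$ \emph{special}. Split every vertex in a special square
into two non-adjacent vertices, one keeping the horizontal edges and the other the
vertical edges. Let $G$ be the resulting graph. One handle carries all the horizontal
paths of a special square over the vertical ones. So $G$ has orientable genus at most
$(t-4)^2/16$. By Euler's formula $K_t$ has genus at least $(t-3)(t-4)/12$, and hence it
is not a minor of $G$.

Let $|A|\le a$, and suppose that a separation $(X,Y)$ shows that an $r$-subwall $W'$,
with outer cycle $D$, is flat in $G-A$. Let the vertical and horizontal paths of $W'$
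have indices $i_1<\dots<i_r$ and $j_1<\dots<j_r$ in $W$. There is a special square with
$i_2\le i<i_{r-1}$ and $j_2\le j<j_{r-1}$. Of the $a+1$ rows through this square one
avoids $A$, and so does one of the $a+1$ columns. Follow both in both directions until
they reach $D$. We get two disjoint paths whose ends alternate on $D$. The interior of
each avoids $D$ and contains a vertex of $W'$, so both paths lie in $Y$.

Between any two consecutive ends, $D$ contains the whole of its intersection with a
corner face of $W'$. This part of $D$ contains a peg, however the pegs are chosen.
Extending each end clockwise along $D$ to the first vertex of $X\cap Y$ therefore gives
a cross in $(Y,V(X\cap Y))$. This contradicts Theorem~\ref{thm:two}.
\end{proof}

\end{document}
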